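\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\CC{\mathscr{C}}
\def\DD{\mathscr{D}}

\begin{document}

\title{A short proof that Hamiltonian graphs have a second long cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gir\~ao, Kittipassorn and Narayanan showed that every Hamiltonian graph with
$n$ vertices and minimum degree at least $3$ has a second cycle of length
$n-O(n^{4/5})$. We give a short, self-contained proof of this theorem, with the
stronger bound $n-4n^{2/3}$. It uses three explicit cycles and Thomason's
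theorem on graphs in which all degrees are odd.
\end{abstract}

\maketitle

\section{Introduction}
A cycle through all the vertices of a graph is called \emph{Hamiltonian}, and
so is a graph that has such a cycle. Suppose that we are given a Hamiltonian
cycle, and that every vertex meets at least one edge outside it. How long a
second cycle can we be sure to find? Gir\~ao, Kittipassorn and
Narayanan~\cite{GKN} proved that there is always one missing only $O(n^{4/5})$
of the $n$ vertices. The purpose of this note is to give a short proof of their
theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $G$ be an $n$-vertex graph of minimum degree at least $3$, and let $\CC$ be
a Hamiltonian cycle of $G$. Then $G$ has a cycle other than $\CC$ of length at
least $n-4n^{2/3}$.
\end{theorem}

Since $n^{2/3}\le n^{4/5}$, this contains the main theorem of~\cite{GKN}. The
question has its origin in the following conjecture of Sheehan~\cite{Sheehan}.

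\begin{conjecture}
No regular graph of degree at least $3$ has exactly one Hamiltonian cycle.
\end{conjecture}

The cubic case is a theorem of Smith (see~\cite{Tutte}), which
Thomason~\cite{Thomason} extended to all graphs whose degrees are odd. Large
even degrees were dealt with by Thomassen~\cite{Thomassen98}, and his threshold
has since been lowered~\cite{HSV,LLN}. Regularity cannot simply be dropped:
Entringer and Swart~\cite{ES} found graphs of minimum degree $3$ with exactly
one Hamiltonian cycle. Some error term is therefore needed in
Theorem~\ref{main}.

The proof in~\cite{GKN} has two halves. If there are many disjoint pairs of
crossing chords, then a long cycle is found by means of Dilworth's theorem and
a case analysis of triples of chords. If there are few, then an induction on
outerplanar graphs with coloured vertices produces a dominating set, and a
theorem of Thomassen~\cite{Thomassen97} is applied after two rounds of
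contraction. The exponent $2/3$ was first obtained, with an unspecified
constant, by Wang, Yang, Yu and Zheng~\cite{WYYZ}. They refine this argument,
and they rely on both its case analysis and its inductive lemma. For graphs in
which the ratio of the maximum degree to the minimum degree is bounded,
Deligkas, Mertzios, Spirakis and Zamaraev~\cite{DMSZ} gave a constructive proof
with an error of $O(\sqrt n)$.

Our proof needs no posets, no dominating sets and no induction. We may assume
that the edges outside $\CC$ form disjoint stars. If every star has an odd
number of leaves, then Thomason's theorem applies at once. Any other star can
be made odd by giving up one leaf, and the point is that all but $O(n^{2/3})$
of the vertices given up can be put back into the resulting cycle.

Several ingredients come from earlier work. The reduction to stars and the
cycles with one, two and four chords used in Lemma~\ref{gaps} appear
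in~\cite{GKN}. So does the observation that consecutive leaves of a star can be
traversed without loss, which Lemma~\ref{parity} extends. A division of $\CC$
into intervals of nearly equal length is used in~\cite{DMSZ}. What is new here
is the marking rule in Lemma~\ref{gaps}, and the correction of parities in
Lemma~\ref{parity} that lets us apply Thomason's theorem directly.

Section~\ref{s:pre} fixes notation and recalls Thomason's theorem with its
proof. Theorem~\ref{main} is proved in Section~\ref{s:proof}, and
Section~\ref{s:conc} contains some closing remarks.

\section{Preliminaries}\label{s:pre}
All graphs are finite and simple, and our terminology largely
follows~\cite{GKN}. Fix a Hamiltonian cycle $\CC$ of a graph $G$, and a
direction around it. An edge outside $\CC$ is a \emph{chord}. A cycle is
\emph{nontrivial} if it differs from $\CC$, or equivalently, if it uses a
chord. We write $a\prec b\prec c\prec\cdots$ if these vertices are distinct and
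occur in this cyclic order, and we write $a\preceq b$ in such a list if $a=b$
is also allowed. The path that follows $\CC$ from $a$ to $b$ is denoted by
$[a,b]$; when $a=b$, it is a single vertex.

We call $G$ \emph{reduced} if its chords form vertex-disjoint stars, each with
at least one edge, that together cover $V(G)$. These are the \emph{stars of
$G$}. Each star has one \emph{centre}, chosen arbitrarily if the star is a
single edge, and its other vertices are its \emph{leaves}. Thus every leaf has
degree $3$ in $G$, and a centre has odd degree exactly when its star has an odd
number of leaves.

We shall \emph{mark} some of the stars, and a vertex or chord is then called
marked if its star is. A \emph{gap} of an unmarked star is a path $[x,y]$ such
that $x$ and $y$ are distinct leaves of that star and all interior vertices of
$[x,y]$, if there are any, are marked.

Our only tool is the following theorem of Thomason~\cite{Thomason}. We include
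his proof for completeness.

\begin{proposition}\label{thomason}
A Hamiltonian graph in which every degree is odd has at least two Hamiltonian
cycles.
\end{proposition}
\begin{proof}
Fix an edge $v_1v_2$ of a Hamiltonian cycle, and form an auxiliary graph on the
Hamiltonian paths that begin with $v_1v_2$ as follows. For each such path
$P=v_1v_2\dots v_n$ and each neighbour $v_i$ of $v_n$ with $2\le i\le n-2$,
join $P$ to the path $v_1\dots v_iv_nv_{n-1}\dots v_{i+1}$. This relation is
symmetric. The degree of $P$ is $\deg(v_n)-2$ if $v_n$ is adjacent to $v_1$,
and $\deg(v_n)-1$ otherwise. Hence the paths of odd degree correspond
bijectively to the Hamiltonian cycles through $v_1v_2$, and so the number of
these cycles is even.
\end{proof}

We use this in a form that allows vertices of degree $2$.

\begin{proposition}\label{odd}
Let $H$ be a graph with a Hamiltonian cycle $\CC$ and at least one chord. If
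every degree in $H$ is either odd or equal to $2$, then some nontrivial cycle
of $H$ contains all the vertices of odd degree.
\end{proposition}
\begin{proof}
The vertices of odd degree include the ends of all chords, and they cut $\CC$
into paths whose interior vertices have degree $2$. If a chord joins the two
ends of one of these paths, replace that path by the chord. Otherwise,
replacing every path by a single edge gives a simple Hamiltonian graph in which
every degree is odd. Take a second Hamiltonian cycle of this graph, using
Proposition~\ref{thomason}, and restore the paths that correspond to its edges.
\end{proof}

\section{Proof of the main result}\label{s:proof}
Our first lemma either finds a long cycle directly or supplies gaps.

\begin{lemma}\label{gaps}
Let $G$ be a reduced $n$-vertex graph, and let $1\le k\le n$ be an integer.
Either $G$ has a nontrivial cycle missing at most $4n/k$ vertices, or we can
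mark at most $k(k-1)$ stars so that every unmarked star with at least two
leaves has a gap.
\end{lemma}
\begin{proof}
Suppose that every nontrivial cycle misses more than $4n/k$ vertices. Split the
vertices of $\CC$ into $k$ paths, called \emph{blocks}, each with at most
$\lceil n/k\rceil$ vertices and each ordered in the direction of $\CC$. Any
path inside a block has fewer than $n/k$ interior vertices. This has two
immediate consequences.
\begin{enumerate}
\item[(A)] No chord has both ends in one block. Otherwise, we could use the
chord in place of the part of the block between its ends.
\item[(B)] There are no chords $ac$ and $bd$ with $a\prec b\prec c\prec d$ such
that $a,b$ lie in one block and $c,d$ in another. Otherwise, these chords would
form a cycle with $[b,c]$ and $[d,a]$, missing only the interiors of $[a,b]$
and $[c,d]$.
\end{enumerate}

For each ordered pair $(I,J)$ of distinct blocks joined by a chord, mark the
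star containing the first vertex of $I$ that sends a chord to $J$. At most
$k(k-1)$ stars are marked, and the marking has the following property.
\begin{enumerate}
\item[(C)] If $ac$ is an unmarked chord, then there is a chord $a'c'$ such that
$a'$ comes before $a$ in the block of $a$, and $c'$ comes after $c$ in the
block of $c$.
\end{enumerate}
Indeed, let $I$ and $J$ be the blocks of $a$ and $c$, and let $a'c'$ be a chord
from $I$ to $J$ with $a'$ as early in $I$ as possible. This chord is marked, so
it shares no vertex with $ac$. Thus $a'$ comes before $a$, and then $c'$ comes
after $c$ by~(B).

\begin{claim}\label{claim}
Let $ac$ and $bd$ be unmarked chords with $a\preceq b\prec c\prec d$. If $a$
and $b$ lie in the same block, then $c$ and $d$ lie in the same block, and
$a=b$.
\end{claim}
\begin{proof}
By (A) and (B), it is enough to show that $c$ and $d$ lie in the same block.
If they do not, then the blocks of $b$, $c$ and $d$ are all different. Applying
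(C) to $ac$ and to $db$, we obtain chords $a'c'$ and $d'b'$ with
\[
a'\prec a\preceq b\prec b'\prec c\prec c'\prec d'\prec d,
\]
where each of $[a',a]$, $[b,b']$, $[c,c']$ and $[d',d]$ lies inside a block.
The paths
\[
[a,b],\quad [d,a'],\quad [c',d'],\quad [b',c],
\]
linked in this order by the chords $bd$, $a'c'$, $d'b'$ and $ca$, form a cycle;
see Figure~\ref{fig}. It misses only the interiors of $[a',a]$, $[b,b']$,
$[c,c']$ and $[d',d]$, and hence fewer than $4n/k$ vertices. This is a
contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[dotted] (0,0) circle (2);
\draw[very thick] (75:2) arc (75:-75:2);
\draw[very thick] (-105:2) arc (-105:-255:2);
\draw[very thick] (105:2)--(-75:2) (75:2)--(-105:2);
\foreach \t/\l in {105/a,75/b,-75/c,-105/d}
  {\fill (\t:2) circle (2.5pt); \node at (\t:2.4) {$\l$};}
\end{scope}
\begin{scope}[xshift=7cm]
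\draw[dotted] (0,0) circle (2);
\draw[very thick] (102:2) arc (102:78:2);
\draw[very thick] (58:2) arc (58:-20:2);
\draw[very thick] (-40:2) arc (-40:-140:2);
\draw[very thick] (-160:2) arc (-160:-238:2);
\draw[very thick] (102:2)--(-20:2) (122:2)--(-40:2)
                  (78:2)--(-160:2) (58:2)--(-140:2);
\foreach \t/\l in {122/a',102/a,78/b,58/b',-20/c,-40/c',-140/d',-160/d}
  {\fill (\t:2) circle (2.5pt); \node at (\t:2.4) {$\l$};}
\end{scope}
\end{tikzpicture}
\caption{The cycles in (B) and in Claim~\ref{claim}. Each dotted path lies
inside a block.}
\label{fig}
\end{figure}

Now take an unmarked star with centre $z$ and at least two leaves, and let $x$
and $y$ be the first two of its leaves after $z$ along $\CC$. We show that
$[x,y]$ is a gap. By Claim~\ref{claim} with $a=b=z$, the vertices $x$ and $y$
lie in the same block. This block does not contain $z$, by~(A), so it contains
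all of $[x,y]$.

Suppose that an interior vertex $u$ of $[x,y]$ is unmarked, and let $uv$ be a
chord. By the choice of $x$ and $y$, this chord belongs to a different star, so
$v\ne z$. By~(A), $v$ lies outside $[x,y]$. Hence either
\[
x\prec u\prec z\prec v \qquad\text{or}\qquad u\prec y\prec v\prec z.
\]
In the first case the chords $xz$ and $uv$ contradict Claim~\ref{claim}, and in
the second case the chords $uv$ and $yz$ do.
\end{proof}

Our second lemma shows that a gap lets us correct the parity of a star without
losing any vertices.

\begin{lemma}\label{parity}
Let $G$ be a reduced graph in which $m$ stars are marked, and suppose that
every unmarked star with at least two leaves has a gap. Then $G$ has a
nontrivial cycle missing at most $2m$ vertices.
\end{lemma}
\begin{proof}
Choose one gap for each unmarked star with an even number of leaves. The chosen
gaps are pairwise disjoint, since their ends are distinct and unmarked while
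their interior vertices are marked. Call a chosen gap \emph{clean} if it
contains no centre. A centre lying in a gap must be marked, so at most $m$ of
the chosen gaps are not clean. Call a star \emph{bad} if it is marked, or if it
has a chosen gap that is not clean. There are at most $2m$ bad stars.

We obtain a graph $H$ from $G$ by deleting chords in two steps.
\begin{enumerate}
\item For each clean gap $[x,y]$, delete the chord at every vertex of $[x,y]$
other than $y$. (All these vertices are leaves.)
\item From each star that now has a positive even number of chords, delete one
chord.
\end{enumerate}
Every degree in $H$ is odd or equal to $2$. A star that is not bad has an odd
number of chords after step~(1), because it either had an odd number and lost
none, or had an even number and lost exactly one. Step~(2) leaves such a star
alone. In particular, in each clean gap $[x,y]$, the vertex $y$ has degree $3$
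in $H$ and all the other vertices have degree $2$.

Outside the clean gaps, a vertex of degree $2$ in $H$ is either a centre that
lost all its chords in step~(1), or a leaf that lost its chord in step~(2).
Only bad stars have such a vertex, and each has at most one. So at most $2m$
vertices outside the clean gaps have degree $2$ in $H$.

The graph $H$ still has a chord: if there is a clean gap, then the chord at its
last vertex survives, and if there is none, then every star keeps a chord. By
Proposition~\ref{odd}, some nontrivial cycle $\DD$ of $H$ contains all the
vertices of odd degree. It remains to extend $\DD$ in $G$ so that it covers the
clean gaps.

Let $[x,y]$ be a clean gap, belonging to the star with centre $z$. The cycle
$\DD$ passes through $y$, and all other vertices of $[x,y]$ have degree $2$ in
$H$. If $\DD$ uses the last edge of $[x,y]$, then it therefore contains all of
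$[x,y]$. If not, then $\DD$ meets $[x,y]$ only in $y$, and it uses the chord
$zy$. In this case, replace $zy$ by the chord $zx$ followed by the path
$[x,y]$. As the gaps are disjoint, we can do this for all clean gaps at once.
The result is a cycle of $G$ that uses a chord and misses at most $2m$
vertices.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
Delete chords for as long as the minimum degree remains at least $3$. Every
vertex then meets a chord, and every chord has an end that meets no other
chord, so the resulting graph is reduced. Let $k=\lceil n^{1/3}\rceil$. By
Lemmas~\ref{gaps} and~\ref{parity}, some nontrivial cycle misses at most
\[
\max\{4n/k,\ 2k(k-1)\}\le 4n^{2/3}
\]
vertices, where we have used $k-1<n^{1/3}\le k\le 2n^{1/3}$.
\end{proof}

\section{Conclusion}\label{s:conc}
The exponent $2/3$ comes from balancing the length $n/k$ of a block against the
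number of pairs of blocks. Any improvement on the number of marked stars in
Lemma~\ref{gaps} would carry over to Theorem~\ref{main}; for example, $O(k)$
marked stars would give an error of $O(\sqrt n)$. Gir\~ao, Kittipassorn and
Narayanan~\cite{GKN} made the following much stronger conjecture, which to our
knowledge is still open.

\begin{conjecture}
The term $4n^{2/3}$ in Theorem~\ref{main} can be replaced by an absolute
constant.
\end{conjecture}

Finally, the only step of our proof that does not give an efficient algorithm
is the appeal to Proposition~\ref{thomason}. It would be interesting to know
whether, given $G$ and $\CC$, a second cycle of length $n-o(n)$ can always be
found in polynomial time, as it can under the degree restrictions
of~\cite{DMSZ}.

\end{document}
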